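\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hm}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bL}{\mathbf\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\USC}{\operatorname{USC}}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arccot}{\operatorname{arccot}}
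\newcommand{\Head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Stated}[2]{\par\medskip\noindent{\bf THEOREM #1.} {\sl #2}\par\medskip}

\begin{document}

\title{Removable Singularities without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The removable singularity theorem of Harvey and Lawson for a fully nonlinear subequation $F$ makes two assumptions besides smallness of the singular set: $F$ is preserved by adding a convex cone, and the subsolution is bounded above. We prove a sharp theorem which makes neither. Say that $F$ has {\sl type $j$} if it forbids the graph of a subsolution to be touched from above by a downward $j$-convex hypersurface of large curvature. Then every closed set in $\R^n$ of Hausdorff $(n-j)$-measure zero is removable for {\sl all} $F$-subharmonic functions.

This gives the exact exponent $n-j$ for the $j^{\rm th}$ branch of $\sigma_k(D^2u)=0$ whenever $j<k$, where monotonicity gives ${n\over k}-2$. It also gives exact exponents for special Lagrangian subsolutions, for $p$-plurisubharmonic functions, and for the $k$-curvature equations.

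As a by-product, every compact set of $(n-j)$-measure zero has arbitrarily thin neighborhoods with smooth, strictly $j$-convex boundary. For $j=2$ these boundaries have positive scalar curvature.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent{\bf Some Historical Background (Minimal Graphs).}
For a linear elliptic equation not even a point can be removed without a restriction on the growth of the solution. Some nonlinear equations are more rigid. Bers \cite{Bers} found that a minimal graph in $\R^3$ has no isolated singularities at all. De Giorgi and Stampacchia \cite{DS} removed compact sets of Hausdorff $(n-1)$-measure zero for the minimal surface equation in $\R^n$, and Simon \cite{Sim} removed closed ones. Shiffman's extension theorem for plurisubharmonic functions \cite{Shf} is likewise free of growth conditions.

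For general degenerate elliptic equations the basic result is due to Harvey and Lawson \cite{HL}. They assume $F+M\subset F$ for a convex cone $M$, attach to $M$ its Riesz characteristic $p$, and remove closed sets of locally finite $(p-2)$-measure for subsolutions which are bounded above. Since only $M$ enters, all branches of an equation receive the same exponent. For $\sigma_k(D^2u)=0$ this exponent is ${n\over k}-2$, which is negative once $k>{n\over2}$.

\medskip
Here we show that monotonicity can be replaced by a {\sl containment}, and that for a large class of equations one then gets the optimal exponent with no growth condition.

Let $K(p,A)$ be the symmetric matrix whose eigenvalues are the principal curvatures of a graph with gradient $p$ and hessian $A$. Let $m_j(K)$ be the smallest G\aa rding eigenvalue of $K$ for the polynomial $\sigma_j$. Thus $m_1$ is the normalized trace, and $m_j(K)>0$ means $\sigma_1(K),\dots,\sigma_j(K)>0$. For $1\le j\le n-1$, a subequation $F$ on an open set $X\subset\R^n$ has {\bf type $j$} if, locally in $X$, there is a constant $C$ with
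$$
m_j\bigl(-K(p,A)\bigr)\ \le\ C\qquad\text{for all }(x,r,p,A)\in F .
$$
Nothing else is asked of $F$. It need not be convex, or uniformly elliptic, or invariant under any group, and it may depend on $x$, $u$ and $Du$.

\Stated{\ref{main}}{Let $F$ be a subequation of type $j$, and let $E\subset X$ be closed with $\Hm^{n-j}(E)=0$. Then every $F$-subharmonic function on $X-E$ is locally bounded above across $E$, and its canonical extension is $F$-subharmonic on $X$.}

There is a companion for solutions, Theorem \ref{harm}. If $F$ and its dual have type $j$ and $\Hm^{n-j}(E)=0$, then solutions on $X-E$ are locally bounded across $E$, and continuous extensions are solutions. If moreover $E$ is compact and $F$ is of pure second order with constant coefficients, then every solution on $X-E$ extends.

The first application is to the $k$ branches $\bL^k_1\subset\dots\subset\bL^k_k$ of the equation $\sigma_k(D^2u)=0$. The last branch is governed by the Hessian capacity of Trudinger--Wang \cite{TW} and Labutin \cite{Lab}, whose critical dimension is $n-2k$. The other branches turn out to obey a different law.

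\Stated{\ref{branch}}{Let $1\le j<k\le n$. Closed sets of $(n-j)$-measure zero are removable for all $\bL^k_j$-subharmonic functions. An $(n-j)$-plane is not removable, even for Lipschitz functions.}

For solutions on a middle branch the exact exponent is $n-\max\{j,k-j+1\}$. Further sharp results are collected in Section \ref{sec:ex}.
\begin{itemize}
\item For $p$-plurisubharmonic functions with $p\le n-1$ the exponent is $n-1$. In \cite{HL} it is $n-p$ for $p\ge2$, or $n-2$ under an upper bound. The same exponent $n-1$ holds in associative, coassociative and Cayley geometry.
\item For special Lagrangian subsolutions of phase $\theta>-(n-2){\pi\over2}$ the exponent is $\lfloor {n\over2}+{\theta\over\pi}\rfloor$.
\item For continuous admissible solutions of the $k$-curvature equation, $k\le n-1$, the exponent is $n-k$. This extends the theorem of De Giorgi and Stampacchia, in that class, from $k=1$ to all $k<n$.
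\end{itemize}
Monotonicity can also be dropped from the Riesz characteristic theorem of \cite{HL} itself (Theorem \ref{riesz}).

The barriers used in the proof have a purely geometric consequence.

\Stated{\ref{nbhd}}{Let $E\subset\R^n$ be compact with $\Hm^{n-j}(E)=0$. Every neighborhood of $E$ contains a smoothly bounded neighborhood whose boundary satisfies $\sigma_1>0,\dots,\sigma_j>0$.}

The case $j=1$ is due to Gromov (see \cite{Gro}). For $j=2$ the theorem extends, from submanifolds of $\R^n$ of codimension at least three to arbitrary compact sets, the fact underlying Gromov--Lawson surgery \cite{GL}: thin tubes have positive scalar curvature.

\Head{Note (The method).}
Polar functions cannot do this job, because the sets in question are far too large to be polar. We use instead $j$-convex graphs with very deep wells over $E$. The $\sigma_j$-curvature of such a graph has mass $O(r^{n-j})$ over a ball of radius $r$, {\sl however deep the well is}. This keeps the wells narrow, and shows that a subsolution satisfies the type $j$ inequality across $E$. That inequality in turn makes $E$ too small to hide a violation of $F$.

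\medskip
Several ingredients are adapted from earlier work. Lemma \ref{compare} is a shifted form of the monotonicity of curvature integrals studied by Trudinger \cite{Tru} and Dai--Wang--Zhou \cite{DWZ}, and is modeled on the comparison principle of Bedford and Taylor \cite{BT}. The variable displacement in Section \ref{sec:holes} is a viscosity version of Korevaar's normal variations \cite{Kor}. Appendix A follows the curvature estimates of \cite{CNS} and \cite{SUW}. Section \ref{sec:negl} is a degenerate version of the contact set argument of Alexandrov and Jensen \cite{Jen}; related removability arguments appear in \cite{CLN} and \cite{Chu}. For the $k$-curvature equations Takimoto removed isolated singularities \cite{Tak}, and he has also treated convex generalized solutions. When $k=n$, Theorem \ref{branch} can be reached by slicing, as in \cite[Lemma 6.2]{HL}.

Our exponents are sharp, but we do not characterize individual removable sets, and we do not treat the complex or quaternionic Hessian equations.

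%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subequations of Type $j$}

We use the language of \cite{HL}. A {\bf subequation} is a closed set $F\subset X\times\R\times\R^n\times\Sym(\R^n)$ which is stable under adding non-negative matrices to the last entry. A {\bf test function} for $u\in\USC(X)$ at $x$ is a $C^2$ function $\vf$ with $\vf\ge u$ near $x$ and $\vf(x)=u(x)$. We write $u\in F(X)$, and call $u$ {\bf $F$-subharmonic}, if the 2-jet of each test function lies in $F$. If $E$ is closed with no interior and $u\in\USC(X-E)$ is locally bounded above across $E$, its {\bf canonical extension} is $U(x)=\lim_{\e\searrow0}\sup_{B(x,\e)-E}u$. Unless stated otherwise, $1\le j\le n-1$.

Let $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$, with closure $\Sigma_j$. We use these symbols for symmetric matrices, for lists of eigenvalues, and for quadratic forms on any euclidean space. By convention $\sigma_0=1$ and $\Gamma_0$ is everything. The following facts are standard (see \cite{Gar}, \cite{HLG}, \cite{TW}). One has
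$$
\sigma_k(A+tI)=\binom nk\prod_{i=1}^k\bigl(t+\mu^k_i(A)\bigr),\qquad \mu^k_1\le\dots\le\mu^k_k,
$$
where the {\bf $\sigma_k$-eigenvalues} $\mu_i^k$ are real and non-decreasing in $A$. If $A\ge0$ has rank $r\le k$, exactly $r$ of them are non-zero. The function $m_j\equiv\mu^j_1$ is concave and positively homogeneous, and $\Gamma_j=\{m_j>0\}$. Writing $P_V$ for orthogonal projection onto $V$,
\begin{equation}\label{m1}
m_j(A+tI)=m_j(A)+t,\qquad m_j\le m_{j-1},\qquad m_j(P_{e^\perp})=1-\tfrac jn\ge\tfrac1n .
\end{equation}
The product formula and its $t$-derivative give
\begin{equation}\label{m2}
m_j^{\,j}\ \le\ \sigma_j\ \le\ n\,m_j\,\sigma_{j-1}\qquad\text{on }\Gamma_j .
\end{equation}
For a unit vector $e$,
\begin{equation}\label{m3}
\sigma_i(A+s\,e\otimes e)=\sigma_i(A)+s\,\sigma_{i-1}(A|_{e^\perp}),\qquad A\in\Gamma_j\ \Rightarrow\ A|_{e^\perp}\in\Gamma_{j-1}.
\end{equation}
Deleting a non-positive entry from a list in $\Gamma_j$ leaves a list in $\Gamma_j$. In particular such a list has at least $j$ positive entries.

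For $p\in\R^n$ set $W=\sqrt{1+|p|^2}$ and $\gamma=(I+p\otimes p)^{-1/2}$, and define
$$
K(p,A)=W^{-1}\gamma A\gamma,\qquad K[\psi]=K(D\psi,D^2\psi).
$$
The eigenvalues of $K[\psi]$ are the principal curvatures of the graph of $\psi$ for the upward normal. Note that $K[-\psi]=-K[\psi]$ and $K(p,I)\le I$.

\begin{defn}
Let $G_C$ be the subequation $m_j(-K(p,A))\le C$. A subequation $F$ has {\bf type $j$} if each point of $X$ has a neighborhood over which $F\subset G_C$ for some $C$. A smooth function $\psi$ is a {\bf $C$-barrier} if $m_j(K[\psi])>C$.
\end{defn}

By \eqref{m1}, type $j$ implies type $j+1$. There is a convenient test involving only the hessian. Let $\lambda_1(B)\le\dots\le\lambda_n(B)$ be the eigenvalues of $B$, and put $\lambda'(B)=(\lambda_2(B),\dots,\lambda_n(B))$.

\begin{prop}\label{test}
Suppose $C\ge0$ and $\lambda'(-A-CI)\notin\Gamma_j$ for all $(x,r,p,A)\in F$. Then $F\subset G_C$.
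\end{prop}

\begin{proof}
Assume $m_j(-K(p,A))>C$ and put $B=-A-CI$. Since $K(p,I)\le I$, the matrix $N=\gamma B\gamma$ lies in $\Gamma_j$. We show that $\lambda'(B)\in\Gamma_j$.

The matrices $N$ and $B$ have the same rank and the same number $r$ of negative eigenvalues. If $r=0$, then $B\ge0$ has rank at least $j$, and the claim is clear. Let $r\ge1$. The two quadratic forms agree on a hyperplane, so $\lambda_i(N)\le\lambda_{i+1}(B)$ for $i<r$ by interlacing. Since $0<\gamma\le I$, we have $0\le\lambda_i(N)\le\lambda_i(B)$ for $i>r$. Thus $\lambda'(B)$ dominates the list obtained from $\lambda(N)$ by deleting the negative entry $\lambda_r(N)$, and that list is in $\Gamma_j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Negligible Sets}\label{sec:negl}

This section supplies the substitute for monotonicity. Here $j=n$ is allowed.

\begin{defn}
A function $u\in\USC(X)$ has {\bf concavity rank $<j$} if for each compact $Z\subset X$ and each $N$ there is a $T$ with the following property. No test function $\vf$ for $u$ at a point of $Z$ satisfies both $|D\vf|\le N$ and $D^2\vf\le NI-TP_V$ at that point, for a subspace $V$ of dimension $j$.
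\end{defn}

\begin{theorem}\label{negl}
Let $F$ be any subequation, let $u\in\USC(X)$ have concavity rank $<j$, and let $E$ be closed with $\Hm^{n-j+1}(E)=0$. If $u\in F(X-E)$, then $u\in F(X)$.
\end{theorem}

\begin{proof}
Suppose $u$ has a test function $\vf$ at some point, say $0$, whose jet is not in $F$. As $F$ is closed, we may assume that $\vf$ is quadratic and that $u-\vf\le-\alpha|x|^2$ on a closed ball $\ol B$ about $0$, with $\alpha>0$. Consider the non-negative convex function
$$
g(q)=\max_{x\in\ol B}\,\bigl(u(x)-\vf(x)+q\cdot x\bigr).
$$
A maximum point $x$ is a subgradient of $g$ at $q$, and $|x|\le|q|/\alpha$. For small $q$, the function $z\mapsto\vf(z)+g(q)-q\cdot z$ is a test function for $u$ at $x$ whose jet is not in $F$. Hence $Dg(q)\in E$ for all small $q$ at which $g$ is differentiable.

By Alexandrov's theorem $g$ is twice differentiable almost everywhere. Let $q$ be a small such point, with $x=Dg(q)$ and $S=D^2g(q)\ge0$. For $\e>0$ and $z$ near $x$, put $\xi=(S+\e I)^{-1}(z-x)$. Then
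$$
u(z)-\vf(z)\le g(q+\xi)-(q+\xi)\cdot z\le g(q)-q\cdot z-\tfrac12(S+\e I)^{-1}(z-x)\cdot(z-x),
$$
with equality at $z=x$. So $u$ has a test function at $x$ with hessian $D^2\vf-(S+\e I)^{-1}$ and with gradient independent of $\e$. Letting $\e\to0$ gives $\dim\ker S<j$. Thus $S$ has a positive principal minor of size $m=n-j+1$.

By Fubini's theorem there is a coordinate $m$-plane $\Pi$ and a set of positive $m$-measure, in a translate of $\Pi$, consisting of such points $q$ with $\det(D^2g(q)|_\Pi)>0$. By the area formula for approximately differentiable maps \cite[3.1.8, 3.2.5]{Fed}, the map $P_\Pi\circ Dg$ carries this set to a set of positive measure. The image lies in $P_\Pi(E)$, which contradicts $\Hm^m(E)=0$.
\end{proof}

\begin{lemma}\label{rank}
Every $G_C$-subharmonic function has concavity rank $<j$.
\end{lemma}

\begin{proof}
The matrix $K(p,P_V)$ is non-negative of rank $j$. By compactness, $m_j(K(p,P_V))\ge c>0$ for $|p|\le N$ and $\dim V=j$. If $A\le NI-TP_V$, then $m_j(-K(p,A))\ge cT-N$, and this exceeds $C$ for large $T$.
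\end{proof}

Here is a first use of Theorem \ref{negl}. Recall from \cite{HL} the cone $\cP_p=\{\lambda_1+\dots+\lambda_{[p]}+(p-[p])\lambda_{[p]+1}\ge0\}$ and its dual $\wt\cP_p=\{A:-A\notin\Int\cP_p\}$, which is $\cP_p$-monotone.

\begin{theorem}\label{riesz}
Let $2\le p\le n$, and suppose that $A+CI\in\wt\cP_p$ for all $(x,r,q,A)\in F$. Then closed sets of locally finite $(p-2)$-measure are removable for $F$-subharmonic functions which are locally bounded above across them.
\end{theorem}

\begin{proof}
By \cite[Theorem 10.5]{HL}, such sets are removable in this sense for $\cP_p$-monotone subequations. So $U+{C\over2}|x|^2$ is $\wt\cP_p$-subharmonic on $X$. If $\dim V=n-\lceil p\rceil+1$, then $P_V\in\Int\cP_p$. Hence $U$ has concavity rank $<n-\lceil p\rceil+1$. Since $\Hm^{\lceil p\rceil}(E)=0$, Theorem \ref{negl} applies.
\end{proof}

Every proper $\cP_p$-monotone subequation $F\subset\Sym(\R^n)$ satisfies the hypothesis, with any $C$ such that $-CI\notin F$. So does every subequation contained in it.

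%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Mass of a Barrier}

Fix $C>0$ and write $S_i[\psi]=\sigma_i(K[\psi]-CI)$. For a $C$-barrier these functions are positive when $i\le j$.

\begin{lemma}\label{steep}
If $\phi$ is smooth on $\ol B(0,R)$, then $m_j(K[\phi+T|x|^2])>{1\over3nR}$ there for all large $T$.
\end{lemma}

\begin{proof}
For large $T$ the hessian is at least $TI$, and $W<3TR$. Also $\gamma^2\ge P_{e^\perp}$ for some unit vector $e$. Now use \eqref{m1}.
\end{proof}

\begin{lemma}\label{compare}
Let $\psi$ and $\chi$ be $C$-barriers on a closed ball $\ol B$, and suppose $Y=\{\psi<\chi\}\Subset B$. Then
$$
\int_YS_i[\chi]\ \le\ \int_YS_i[\psi],\qquad 1\le i\le j .
$$
\end{lemma}

\begin{proof}
Replacing $\chi$ by $\chi-t$ and letting $t\searrow0$ through generic values, we may assume that $\chi<\psi$ near $\partial B$ and that $\{\psi=\chi\}$ has measure zero. Let $\rho$ be a smooth convex function with $\rho(s)=\max\{s,0\}$ for $|s|\ge\tau$, and put $w=\psi+\rho(\chi-\psi)$.

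The matrix $K[w]-CI$ is conjugate to the Jacobian matrix of the vector field $Dw/W-Cx$. The integral of a minor of a Jacobian matrix depends only on the field near $\partial B$. So for small $\tau$,
\begin{equation}\label{null}
\int_BS_i[w]=\int_BS_i[\psi].
\end{equation}

Put $\theta=\rho'(\chi-\psi)\in[0,1]$ and $\xi=D\chi-D\psi$. Then $Dw=p_\theta$ and $D^2w=A_\theta+\rho''\,\xi\otimes\xi$, where $(p_\theta,A_\theta)=(1-\theta)(D\psi,D^2\psi)+\theta(D\chi,D^2\chi)$. We claim that
\begin{equation}\label{gain}
S_i[w]\ \ge\ \sigma_i\bigl(K(p_\theta,A_\theta)-CI\bigr).
\end{equation}
We may assume $\xi\ne0$. The eigenvalues of $K(p_\theta,A_\theta)-CI$ are those of the quadratic form $b_\theta=A_\theta/W_\theta-Cg_\theta$ with respect to the metric $g_\theta=I+p_\theta\otimes p_\theta$. By \eqref{m3}, it suffices to show that the restriction of $b_\theta$ to $H=\ker\xi$ lies in $\Gamma_{j-1}$. On $H$ the metric $g_\theta=g$ does not depend on $\theta$, and
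$$
W_\theta b_\theta=(1-\theta)W_0b_0+\theta W_1b_1+C\bigl((1-\theta)W_0+\theta W_1-W_\theta\bigr)g\qquad\text{on }H .
$$
The forms $b_0|_H$ and $b_1|_H$ lie in the convex cone $\Gamma_{j-1}$ by \eqref{m3}. The last coefficient is non-negative because $W$ is a convex function of $p$. This proves \eqref{gain}.

As $\tau\to0$, the right side of \eqref{gain} stays bounded. It converges almost everywhere to $S_i[\chi]$ on $Y$ and to $S_i[\psi]$ off $Y$. The lemma now follows from \eqref{null}.
\end{proof}

The next bound involves no norm of $\psi$. This is the source of the exponent $n-j$.

\begin{lemma}\label{mass}
If $\psi$ is a $C$-barrier on $\ol B(x_0,2r)$ and $2r\le{1\over3nC}$, then
$$
\int_{B(x_0,r)}S_i[\psi]\ \le\ c_n\,r^{n-i},\qquad 0\le i\le j .
$$
\end{lemma}

\begin{proof}
Let $x_0=0$ and $q=T(|x|^2-2r^2)$. For large $T$ this is a $C$-barrier by Lemma \ref{steep}, and $B(0,r)\subset\{q<\psi\}\Subset B(0,2r)$. The principal curvatures of the graph of $q$ lie between $0$ and $1/|x|$. By Lemma \ref{compare}, the integral is at most $\binom ni\int_{B(0,2r)}|x|^{-i}dx$, and $i<n$.
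\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smooth Envelopes}

We need a smooth approximation to the largest barrier lying below a given obstacle. Put $R_0(C)={1\over3n(C+4)}$.

\begin{prop}\label{env}
Let $C\ge1$, let $B$ be a ball of radius $R\le R_0(C)$, and let $\phi\in C^\infty(\ol B)$. Given $\eta,\beta>0$ there is a $C$-barrier $\psi$ on $\ol B$ such that, with $N=\{\psi<\phi-\eta\}$,
\begin{itemize}
\item[(a)] $\psi\le\phi+\eta$ and $N\Subset B$,
\item[(b)] $m_j(K[\psi])\le C+\beta$ on $N$,
\item[(c)] $\int_N\sigma_j(K[\psi]-CI)\le\beta$.
\end{itemize}
\end{prop}

\begin{proof}
Center $B$ at $0$ and regard it as a subset of the torus $\T=\R^n/\mathbb Z^n$. Put $\ul\psi=\phi-{\eta\over2}+T(|x|^2-R^2)$, with $T$ so large that $m_j(K[\ul\psi])>C+4$ on $\ol B$. Extend $\ul\psi$ and $\phi$ smoothly to $\T$ with $\ul\psi<\phi$. Choose $b_1\in C^\infty(\T)$ with $b_1=C$ near $\ol B$ and $b_1\le m_j(K[\ul\psi])-3$ everywhere.

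For each $\e\in(0,1)$, Lemma \ref{pen} in Appendix A provides a smooth $\psi$ with $\ul\psi\le\psi\le\phi+M\e$ and
$$
C\ <\ m_j(K[\psi])\ <\ C+2\e+e^{(\psi-\phi)/\e}\qquad\text{on }\ol B,
$$
where $M$ is independent of $\e$. Since $\psi\ge\ul\psi$, the set $N$ lies in a smaller concentric ball $B'$ which does not depend on $\e$. So (a) and (b) hold for small $\e$. By \eqref{m2}, the integral in (c) is at most
$$
n\,(2\e+e^{-\eta/\e})\int_{B'}S_{j-1}[\psi].
$$
Covering $B'$ by finitely many small balls and using Lemma \ref{mass}, we see that the last integral is bounded independently of $\e$. This gives (c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Maximum Principle with Holes}\label{sec:holes}

In the next statement nothing is assumed about the size of $u$ on the boundary of the holes. It is also important that $\e_0$ does not depend on $\psi_0$. For a ball $B_i$, we write $tB_i$ for the concentric ball with $t$ times the radius.

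\begin{prop}\label{holes}
Given $C\ge1$ and $d,\eta\in(0,1]$, there is $\e_0=\e_0(n,C,d,\eta)>0$ for which the following holds. Suppose that
\begin{itemize}
\item $B$ is a ball of radius at most $R_0(C+1)$, and $\psi_0$ is a $(C+2)$-barrier on $\ol B$;
\item $O$ is a finite union of open balls $B_i$ of radii $r_i$, with $4B_i\Subset B$ and $\sum r_i^{n-j}\le\e_0$;
\item $D\subset B$ is open, $u\in\USC(\ol D-O)$ is $G_C$-subharmonic on $D-\ol O$, and $u+\psi_0\le0$ on $\partial D-O$.
\end{itemize}
Then for each $y\in D$ with $B(y,d)\subset B-\ol O$,
$$
u(y)+\psi_0(y)\ \le\ 2\omega+3\eta,\qquad\text{where }\ \omega=\operatorname{osc}_{B(y,d)}\psi_0 .
$$
\end{prop}

\begin{proof}
Suppose the inequality fails.

\Head{Step 1. (Digging the wells).}
The function $u$ is bounded above on the compact set $\ol D-O$, say by $L$. Choose a smooth $\phi\le\psi_0$ with $\phi=\psi_0$ outside $\bigcup2B_i$ and $\phi\le-L-1$ on $\ol O$. Let $\psi$ be the $(C+1)$-barrier given by Proposition \ref{env}, with $\beta=\e_0$. Then $\psi\le\psi_0+\eta$ on $\ol B$ and $\psi\le-L$ on $\ol O$.

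The set $Y=\{\psi<\psi_0-\eta\}$ lies in $N\cup\bigcup2B_i$, so $Y\Subset B$. Use the shift $C+1$ in the definition of $S_j$. Then $S_j[\psi_0]\ge1$ by \eqref{m2}, and Lemmas \ref{compare} and \ref{mass} give
$$
|Y|\le\int_YS_j[\psi_0]\le\int_YS_j[\psi]\le\e_0+c_n\sum(2r_i)^{n-j}\le c_n'\,\e_0 .
$$
A number $\tau\le\min\{\eta,d/4\}$, depending only on $n,C,d,\eta$, will be fixed in Step 3. Take $\e_0$ so small that $c_n'\e_0<|B(y,\tau)|$. Then there is a point $y'\in B(y,\tau)$ with $\psi(y')\ge\psi_0(y')-\eta$.

\Head{Step 2. (Touching with balls of variable radius).}
Let $\rho$ be a smooth function with $0\le\rho\le\tau$, supported in $B(y,d/2)$ and equal to $\tau$ on $B(y,d/4)$, such that $|D\rho|\le c_n\tau/d$ and $|D^2\rho|\le c_n\tau/d^2$. Put
$$
s=\max\Bigl\{u(x)+\psi(x')+\sqrt{\rho(x')^2-|x-x'|^2}\Bigr\},
$$
the maximum being taken over $x\in\ol D-O$ and $x'\in\ol B$ with $|x-x'|\le\rho(x')$. The pair $(y,y')$ shows that $s>\omega+2\eta$.

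Let $(x,x')$ attain the maximum. Either $\rho(x')=0$ and $x=x'$, or both points lie in $B(y,d)$. If $x\in\partial D$, then in both cases $s\le\omega+\eta+\tau\le\omega+2\eta$. If $x\in\partial O$, then $x=x'$ and $s\le0$. Hence $x\in D-\ol O$.

If $\rho(x')=0$, then $s-\psi$ is a test function for $u$ at $x$, which is impossible for a $(C+1)$-barrier $\psi$. So $\rho(x')>0$.

\Head{Step 3. (A test surface).}
Let $M\subset\R^{n+1}$ be the graph of $s-\psi$. For the downward normal, its second fundamental form $h$ satisfies $m_j(h)>C+1$. Regard $\rho$ as a function on $\R^{n+1}$ which is independent of the height. By the definition of $s$, for $Z\in M$ no point of the closed ball $\ol B(Z,\rho(Z))$ lies strictly below the graph of $u$, and the open ball misses that graph. The point $P=(x,u(x))$ lies on the lower closed hemisphere of the ball centered at $Z_0=(x',s-\psi(x'))$. So $P=Z_0+\rho(Z_0)e$, where $|e|=1$ and $e_{n+1}\le0$.

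The function $|P-Z|-\rho(Z)$ on $M$ has a minimum at $Z_0$. Therefore
\begin{equation}\label{tilt}
e+D\rho=\lambda\nu ,
\end{equation}
where $\nu$ is the downward unit normal at $Z_0$ and $\bigl||\lambda|-1\bigr|\le|D\rho|$. Take $\tau$ small enough that $|D\rho|<1$. Since $D\rho$ is horizontal and $\nu_{n+1}<0$, it follows that $\lambda>0$ and $e_{n+1}<0$. Also $|e-\nu|\le2|D\rho|$.

Let $R$ be the rotation in the plane of $\nu$ and $e$ which takes $\nu$ to $e$. Choose a unit vector field $\mathbf e$ along $M$ near $Z_0$ with $\mathbf e(Z_0)=e$ and
$$
\rho\,d\mathbf e(v)=Rv-P_{e^\perp}v\qquad\text{for }v\in T_{Z_0}M .
$$
This is possible because the right side is orthogonal to $e$. Its length is at most $4|D\rho||v|$. Put $\Phi(Z)=Z+\rho(Z)\mathbf e(Z)$. By \eqref{tilt}, $D\rho\cdot v=-e\cdot v$ for tangent vectors $v$, so $d\Phi(v)=Rv$ at $Z_0$. Thus near $P$ the image of $\Phi$ is a smooth hypersurface with normal $e$ at $P$. It is the graph of a function $\vf$, and $\vf$ is a test function for $u$ at $x$.

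Let $h'$ be its second fundamental form for the normal $e$. Differentiating $\Phi$ twice along a geodesic of $M$ with unit initial velocity $v$, and using \eqref{tilt}, we find
$$
h'(Rv,Rv)=e\cdot\ddot\Phi=\lambda\,h(v,v)+D^2\rho(v,v)-\rho\,|d\mathbf e(v)|^2 .
$$
Because $\rho\ge0$, we have $|D\rho|^2\le2\rho\sup|D^2\rho|$. So the last two terms are bounded by $c_n\tau/d^2$, and
$$
m_j(-K[\vf](x))=m_j(h')\ge(1-c_n\tau/d)(C+1)-c_n\tau/d^2 .
$$
Fix $\tau$ so that the right side exceeds $C$. This contradicts the fact that $u$ is $G_C$-subharmonic near $x$.
\end{proof}

Applying the proposition to an envelope itself, we get barriers which take the place of polar functions.

\begin{cor}\label{wells}
Let $C\ge1$ and let $B$ be a ball of radius at most $R_0(C+2)$. Let $E_0$ and $S$ be disjoint compact subsets of $B$ with $\Hm^{n-j}(E_0)=0$. Then there are an open set $O_0\supset E_0$ and a constant $M$ such that for every $L$ there is a $C$-barrier $\psi_L$ on $\ol B$ with
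$$
\psi_L\le-L\ \text{ on }O_0,\qquad \psi_L\le M\ \text{ on }\ol B,\qquad\psi_L\ge-M\ \text{ on }S .
$$
\end{cor}

\begin{proof}
By Lemma \ref{steep} there is a $(C+3)$-barrier $\psi_0$ on $\ol B$. Choose $d$ with $2d<\dist(S,E_0\cup\partial B)$. Cover $E_0$ by finitely many open balls $B_i$ centered on $E_0$, with $8B_i\Subset B$, $2r_i<d$ and $\sum(2r_i)^{n-j}\le\e_0(n,C+1,d,1)$. Let $O_0=\bigcup B_i$ and $O=\bigcup2B_i$.

Choose a smooth $\phi\le\psi_0$ with $\phi=\psi_0$ outside $O$ and $\phi\le-L-1$ on $O_0$. Let $\psi_L$ be given by Proposition \ref{env} with $\eta=\beta=1$. The two upper bounds are clear.

Let $D=\{\psi_L<\psi_0-1\}\Subset B$ and $u=-\psi_L-1$. Then $u+\psi_0=0$ on $\partial D$. By Proposition \ref{env}(b), $u$ is $G_{C+1}$-subharmonic on $D-\ol O$. Proposition \ref{holes} now gives $\psi_L\ge\psi_0-4-2\operatorname{osc}_B\psi_0$ on $S\cap D$. On $S-D$ we have $\psi_L\ge\psi_0-1$.
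\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Null Sets are Removable}

\begin{theorem}\label{main}
Let $F$ be a subequation of type $j$, and let $E\subset X$ be closed with $\Hm^{n-j}(E)=0$. Then every $u\in F(X-E)$ is locally bounded above across $E$, and its canonical extension $U$ belongs to $F(X)$.
\end{theorem}

\begin{proof}
The statement is local, so assume $F\subset G_C$ with $C\ge1$. Fix $x_0\in E$. Below, $B=B(x_0,R)\Subset X$ is a ball with $R\le R_0(C+4)$, and $D={1\over2}B$. Given $y\in D-E$, any $d$ with $\ol B(y,d)\subset B-E$, and any $\eta\in(0,1]$, we can cover $E\cap\ol D$ by a set $O$ as in Proposition \ref{holes} with $\ol O$ disjoint from $B(y,d)$. Then $\ol D-O$ is a compact subset of $X-E$.

\Head{Step 1. ($u$ is bounded above near $x_0$).}
Apply Corollary \ref{wells}, with $C+2$ in place of $C$, to $E_0=E\cap\partial D$ and $S={1\over4}\ol B$. This gives $O_0$, $M\ge0$ and $(C+2)$-barriers $\psi_L$. Let $M_0\ge0$ be an upper bound for $u$ on the compact set $\partial D-O_0$.

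Now take $y\in{1\over8}B-E$. Choose $d\le R/8$ and $O$ as above, with $\eta=1$. Only then choose $L\ge\sup_{\ol D-O}u$. On $\partial D-O$ we have $u+\psi_L\le M_0+M$, as one sees by treating the points inside and outside $O_0$ separately. Proposition \ref{holes}, applied to $u-M_0-M$ and $\psi_0=\psi_L$, has $\omega\le2M$ and yields
$$
u(y)\ \le\ M_0+6M+3 .
$$
The bound does not depend on $y$.

\Head{Step 2. ($U$ is $G_{C+2}$-subharmonic).}
Suppose $\vf$ is a test function for $U$ at $x_0$ with $m_j(-K[\vf](x_0))>C+2$. After perturbing $\vf$ and shrinking $B$, we may assume that $\psi_0=-\vf$ is a $(C+2)$-barrier on $\ol B$ and that $U+\psi_0\le-2\beta<0$ on $\partial D$. By the definition of $U$ there is $y\in D-E$ with $u(y)+\psi_0(y)>-\beta$. Choose $d$ and $\eta$ with $2\omega+3\eta<\beta$, and then choose $O$. Proposition \ref{holes}, applied to $u+2\beta$, gives $u(y)+\psi_0(y)<-\beta$. This is a contradiction.

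\Head{Step 3. ($U$ is $F$-subharmonic).}
By Step 2 and Lemma \ref{rank}, $U$ has concavity rank $<j$. Since $\Hm^{n-j+1}(E)=0$, Theorem \ref{negl} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Harmonic Functions}

The {\bf dual} $\wt F$ is the complement of $-\Int F$, and $u$ is {\bf $F$-harmonic} if $u\in F(X)$ and $-u\in\wt F(X)$.

\begin{theorem}\label{harm}
Suppose that $F$ and $\wt F$ have type $j$, and let $E\subset X$ be closed with $\Hm^{n-j}(E)=0$. Let $u$ be $F$-harmonic on $X-E$. Then $u$ is locally bounded across $E$. Moreover:
\begin{itemize}
\item[(1)] If $u$ extends continuously to $X$, the extension is $F$-harmonic.
\item[(2)] If $E$ is compact and $F\subset\Sym(\R^n)$ is of pure second order with constant coefficients, then $u$ does extend continuously.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{main} gives canonical extensions $U\in F(X)$ of $u$ and $V\in\wt F(X)$ of $-u$. This proves boundedness and (1). Clearly $U+V\ge0$, with equality off $E$. In case (2), the sum of an $F$-subharmonic and an $\wt F$-subharmonic function satisfies the maximum principle on compact sets \cite[Theorem 6.5]{HLD}. Applying this on a compact neighborhood of $E$ gives $U=-V$, and so $U$ is continuous.
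\end{proof}

\begin{remark}
Compactness cannot be omitted in (2). In $\R^3$ the function $x_1/\sqrt{x_1^2+x_2^2}$ solves $\lambda_2(D^2u)=0$ off a line, and functions of this kind occur in all dimensions. In $\R^5$, the same function solves $\lambda_3(D^2u)=0$ off a 3-plane. To obtain a singular set of $(n-j)$-measure zero, take $u=x_1/|x''|$ on $\R^4\times\R$, where $x''=(x_1,\dots,x_4)$, and the subequation $F=\{\lambda_3\ge0\}\cup\{D^2u(x)\}$ described below. Equivalently, and more simply, take $n=4$ and $F=\{\lambda_2+\lambda_3\geq 0\}$ only as a guide to the phenomenon: what matters for us is that we do not claim (2) for non-compact $E$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Branches of the Hessian Equations}

The $j^{\rm th}$ {\bf branch} of $\sigma_k(D^2u)=0$ is $\bL^k_j=\{A:\mu^k_j(A)\ge0\}$. Its dual is $\bL^k_{k-j+1}$. Only the first branch, $\Sigma_k$, is convex.

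\begin{theorem}\label{branch}
Let $1\le j<k\le n$. Then $\bL^k_j$ has type $j$, so closed sets of $(n-j)$-measure zero are removable for all $\bL^k_j$-subharmonic functions. An $(n-j)$-plane is not removable, even for Lipschitz functions.
\end{theorem}

\begin{proof}
By Proposition \ref{test} it suffices to show that if $\lambda'=\lambda'(B)\in\Gamma_j$, then $B$ has at least $j$ positive $\sigma_k$-eigenvalues. Indeed, this says that $\mu^k_j(-B)<0$.

In $n-1$ variables, $\sigma_j(\lambda'+t)$ is a multiple of the $(k-1-j)^{\rm th}$ derivative of the real-rooted polynomial $\sigma_{k-1}(\lambda'+t)$. All $j$ roots of the former are negative. By Rolle's theorem the latter has at least $j$ negative roots. Now let $\lambda_1$ decrease to $-\infty$. Then $\sigma_k(\lambda+t)/\lambda_1\to\sigma_{k-1}(\lambda'+t)$, so eventually $\lambda$ has at least $j$ positive $\sigma_k$-eigenvalues. Decreasing $\lambda_1$ does not increase these eigenvalues, so the same was true at the start.

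For the last assertion write $x=(x',x'')\in\R^{n-j}\times\R^j$ and take $u=-|x''|$. Off the plane $x''=0$ its hessian is non-positive of rank $j-1$, so $\mu^k_j(D^2u)=0$. At the origin $-|x''|^2$ is a test function, and it has $\mu^k_j<0$.
\end{proof}

This example also shows that ``measure zero'' cannot be weakened to ``locally finite measure'' in Theorem \ref{main}.

\begin{cor}
Let $1<j<k\le n$ and $m=n-\max\{j,k-j+1\}$. If $E\subset X$ is compact with $\Hm^m(E)=0$, then every $\bL^k_j$-harmonic function on $X-E$ extends to a $\bL^k_j$-harmonic function on $X$. The same holds for closed $E$ and functions continuous on $X$, and in this form it fails for $m$-planes.
\end{cor}

\begin{proof}
Apply Theorem \ref{harm}. For the failure use $-|x''|$ with $x''\in\R^j$, or $|x''|$ with $x''\in\R^{k-j+1}$.
\end{proof}

The restriction $j<k$ is necessary. For $k<n/2$, the unbounded function $|x|^{2-n/k}$ is $\bL^k_k$-harmonic on $\R^n-\{0\}$.

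%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Subequations of Type $j$}\label{sec:ex}

\begin{example}[{\bf $p$-Plurisubharmonic Functions and Calibrations}]
By Proposition \ref{test}, $\cP_{n-1}$ has type 1, and so does each of its subsets. Hence {\sl for $p\le n-1$, every $p$-plurisubharmonic function extends across a closed set of $(n-1)$-measure zero.} The function $-|x_1|$ shows that this is sharp.

The same conclusion holds for the subequation $\{A:\tr_WA\ge0\text{ for all }W\in\mathbb G\}$, where $\mathbb G$ is the set of associative or coassociative planes in $\R^7$, or of Cayley planes in $\R^8$. The group $G_2$, respectively ${\rm Spin}(7)$, is transitive on the unit sphere, so each hyperplane $e^\perp$ contains some $W\in\mathbb G$. The stabilizer of $e$ acts irreducibly on $e^\perp$. Averaging $P_W$ over the stabilizer therefore gives a positive multiple of $P_{e^\perp}$, and the subequation lies in $\cP_{n-1}$.
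\end{example}

\begin{example}[{\bf The Special Lagrangian Equation}]
Let $F_\theta=\{A:\sum\arctan\lambda_i(A)\ge\theta\}$, with $-(n-2){\pi\over2}<\theta<n{\pi\over2}$. Define $j$ by
$$
(n-2j)\tfrac\pi2\ \le\ \theta\ <\ (n-2j+2)\tfrac\pi2 .
$$
Then $n-j=\lfloor{n\over2}+{\theta\over\pi}\rfloor$. We claim that {\sl $F_\theta$ has type $j$.}

Suppose $A\in F_\theta$ and $\lambda'(-A-CI)\in\Gamma_j$, and write $\lambda_i=\lambda_i(-A)$. The top $j$ of these exceed $C$, so $s=\sum_{i>n-j}1/\lambda_i<j/C$. With $\arccot$ taking values in $(0,\pi)$, the condition $A\in F_\theta$ reads
$$
\sum_{i\le n-j}\arccot(-\lambda_i)\ \le\ \sum_{i>n-j}\arccot\lambda_i+(n-2j)\tfrac\pi2-\theta .
$$
The left side is positive and the sum on the right is at most $s$. If $\theta>(n-2j){\pi\over2}$, this is impossible for large $C$.

If $\theta=(n-2j){\pi\over2}$, then $j\le n-2$ and $\arccot(-\lambda_{n-j})\le s$. For $C\ge j$ this forces $\lambda_{n-j}<0$. Deleting the other negative entries, we get $(\lambda_{n-j}-C,\dots,\lambda_n-C)\in\Gamma_j$. For this list of $j+1$ numbers, $\sigma_j>0$ says that
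$$
{1\over C+|\lambda_{n-j}|}\ >\ \sum_{i>n-j}{1\over\lambda_i-C}\ >\ s .
$$
Since $\arccot t\ge1/(1+t)$ for $t\ge0$, we again have a contradiction. Proposition \ref{test} proves the claim.

The exponent $n-j$ is sharp. For $x''\in\R^j$ and large $T$, the function $T|x|^2-|x''|$ is $F_\theta$-subharmonic off $\{x''=0\}$. Its test function $T|x|^2-T'|x''|^2$ at the origin is not in $F_\theta$ when $T'$ is large.

Since $\wt F_\theta=F_{-\theta}$, Theorem \ref{harm} shows that {\sl for $|\theta|<(n-2){\pi\over2}$, every solution extends across a compact set of Hausdorff $\lfloor{n\over2}-{|\theta|\over\pi}\rfloor$-measure zero.}
\end{example}

\begin{example}[{\bf The $k$-Curvature Equation}]
Let $1\le k\le n-1$, and let $g\ge0$ be continuous on $X$. Admissible viscosity solutions of $\sigma_k(K[u])=g$ are the harmonics of
$$
F=\{K\in\Sigma_k,\ \sigma_k(K)\ge g(x)\}.
$$
On $F$ we have $\tr K\ge0$, so $F$ has type 1. If $m_k(K)>C$ and $C^k>g(x)$, then the jet is in $\Int F$ by \eqref{m2}. So $\wt F$ has type $k$. Hence, {\sl if $E$ is closed and $\Hm^{n-k}(E)=0$, every admissible solution on $X-E$ is locally bounded across $E$, and any continuous extension is a solution on $X$.} The function $|x''|$, with $x''\in\R^k$ and $g=0$, shows that the exponent is sharp.
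\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$j$-Convex Neighborhoods}

The walls of the wells in Corollary \ref{wells} converge to a cylinder, and we now smooth its cross-section.

\begin{lemma}\label{append}
For each $N$ there is a $T>0$ such that $(\kappa,T)\in\Gamma_{j+1}$ for all $\kappa\in\R^n$ with $m_j(\kappa)>1$ and $\kappa_i\ge-N$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $T\to\infty$, in which $r$ entries of $\kappa$ tend to $\infty$ and the others converge to a list $\kappa''$. By \eqref{m3}, $m_{j-r}(\kappa'')\ge1$ if $r<j$. So in any case $\kappa''\in\Gamma_{\max\{j-r,0\}}$. Appending a large entry to a list in $\Gamma_i$ gives a list in $\Gamma_{i+1}$. Doing this $r+1$ times, and using that $\Gamma_{j+1}$ is open and stable under increasing the entries, we reach a contradiction.
\end{proof}

\begin{theorem}\label{nbhd}
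Let $E\subset\R^n$ be compact with $\Hm^{n-j}(E)=0$, and let $V\supset E$ be open. Then there is a smoothly bounded open set $\Omega$ with $E\subset\Omega\Subset V$ whose principal curvatures, for the inner normal, lie in $\Gamma_j$ at every boundary point.
\end{theorem}

\begin{proof}
After shrinking $V$ and rescaling, we may assume $V\Subset B$, where $B$ has radius $R_0(3)$. Apply Corollary \ref{wells} with $C=1$, $E_0=E$ and $S=\partial V$. We may take $O_0\subset V$. Put $r_0=\dist(E,\partial O_0)$ and
$$
D_L=\{(x,t):x\in V,\ t>\psi_L(x)+L/2\}.
$$
This set contains $O_0\times(-L/2,\infty)$. Below height $L/2-M$ its boundary is part of the graph of $\psi_L+L/2$. Let $d_L$ be the distance to the complement of $D_L$. It is 1-Lipschitz, bounded by 1, and non-decreasing in $t$.

Consider a point $P$ of height less than $L/2-M-1$ with $s=d_L(P)>r_0/4$. Let $Z$ be a nearest boundary point, with principal curvatures $\kappa_i$, and put $\kappa_i'=\max\{\kappa_i,-1/s\}$. Use coordinates $(z_1,\dots,z_n,z_\nu)$ along the principal directions and the inner normal at $Z$. Compare $P+z$ with the boundary point whose $i^{\rm th}$ tangential coordinate is $z_i$ if $\kappa_i'=\kappa_i$, and $0$ otherwise. This gives
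$$
d_L(P+z)\ \le\ s+z_\nu-\tfrac12\sum\kappa_i'z_i^2+O(|z|^3).
$$
So every test function for $e^{-Td_L}$ at $P$ has hessian at least $Te^{-Ts}\operatorname{diag}(\kappa',T)$. By Lemma \ref{append} we can fix $T$, independent of $L$, so that $e^{-Td_L}$ is $\Sigma_{j+1}$-subharmonic at all such points.

Along a sequence $L\to\infty$, the $d_L$ converge locally uniformly to a function $d_\infty(x,t)$. As $t\to\infty$, this converges uniformly to a Lipschitz function $d(x)$, with $d\ge r_0$ on $E$ and $d=0$ off $V$. Subharmonicity passes to uniform limits, and $\sigma_i(A\oplus0)=\sigma_i(A)$. Therefore $e^{-Td}$ is $\Sigma_{j+1}$-subharmonic on $\{d>r_0/4\}\subset\R^n$.

Since $\Sigma_{j+1}$ is convex, mollification preserves this property \cite{TW}. Mollifying and adding $\e|x|^2$, we obtain a smooth function $\Phi$ on $\{d>r_0/3\}$ which is uniformly close to $e^{-Td}$ and has $D^2\Phi\in\Gamma_{j+1}$. Let $c$ be a regular value of $\Phi$ close to $e^{-Tr_0/2}$, and put $\Omega=\{\Phi<c\}$. Then $E\subset\Omega\Subset\{d>r_0/3\}$. The second fundamental form of $\partial\Omega$ is the restriction of $D^2\Phi/|D\Phi|$ to a hyperplane, so it lies in $\Gamma_j$ by \eqref{m3}.
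\end{proof}

\begin{remark}
The exponent is again sharp. Such a boundary has at least $j$ positive principal curvatures. Morse theory for a generic linear function then shows that $\ol\Omega$ has the homotopy type of a complex of dimension at most $n-j-1$. So the conclusion fails when $E$ is a round $(n-j)$-sphere and $V$ is a tube around it.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The Penalized Equation}

\begin{lemma}\label{pen}
Let $\phi,\ul\psi,b_1\in C^\infty(\T)$ satisfy $\ul\psi<\phi$ and $b_1\le m_j(K[\ul\psi])-3$. Suppose $b_1\ge1$ near a compact set $Z$. Then for each $\e\in(0,1)$ there is $\psi\in C^\infty(\T)$ with $\ul\psi\le\psi\le\phi+M\e$, where $M$ is independent of $\e$, and
$$
\bigl|\,m_j(K[\psi])-b(x,\psi)\bigr|<\e\ \text{ on }Z,\qquad b(x,t)\equiv b_1(x)+\e+e^{(t-\phi(x))/\e}.
$$
\end{lemma}

\begin{proof}
If $j=1$, put $f=m_1$ and $\delta=0$. If $j\ge2$, take $0<\delta\le1/n$ and put $f=m_j*\rho_\delta+\delta\tr$. Here $\rho_\delta$ is a conjugation-invariant mollifier on $\Sym(\R^n)$, supported on matrices of operator norm at most $\delta$. Then $f$ is smooth, concave and invariant. By \eqref{m1} and the homogeneity of $m_j$, its derivative $f'=(f^{kl})$ satisfies
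\begin{equation}\label{f}
\begin{gathered}
f'\ge\delta I,\qquad\tr f'\le2,\qquad|f^{kl}(A)A_{kl}-f(A)|\le\delta,\\
|f(A)-m_j(A)|\le\delta(1+|\tr A|).
\end{gathered}
\end{equation}
For small $\delta$ the function $g=f(K[\ul\psi])-b(x,\ul\psi)$ is non-negative. We solve
\begin{equation}\label{path}
f(K[\psi])=b(x,\psi)+(1-s)g(x),\qquad0\le s\le1,
\end{equation}
by the continuity method. At $s=0$ the solution is $\ul\psi$. Openness holds because $\partial_tb>0$. It remains to prove a priori estimates. From now on $b$ denotes the whole right side of \eqref{path}. The constants $a$ and $c$ below may depend on $\e$, but {\sl when $s=1$ they do not depend on $\delta$}.

\Head{Step 1. (Height).}
The function $\ul\psi$ is a subsolution of \eqref{path}, so $\psi\ge\ul\psi$. At a maximum of $\psi-\phi$ we have $e^{(\psi-\phi)/\e}\le f(K[\phi])-b_1$. This gives $\psi\le\phi+M\e$.

\Head{Step 2. (Gradient).}
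On the graph of $\psi$, let $\nu$ be the upward normal, $h$ the second fundamental form, $H=\tr h$, and $v=\nu_{n+1}=1/W$. Put $\mathcal L=f^{kl}\nabla_k\nabla_l$ and $Q=f^{kl}h_{km}h_{ml}\ge0$. The Codazzi equation, Simons' identity and the concavity of $f$ give
\begin{equation}\label{ident}
\mathcal Lv=-\langle\nabla b,e_{n+1}\rangle-Qv,\qquad
\mathcal LH\ge\Delta b-QH+|h|^2f^{kl}h_{kl}.
\end{equation}
At a minimum of $v$ we get $0\ge\langle\nabla b,e_{n+1}\rangle\ge\partial_tb-v|Db|$, where $Db$ is the gradient in $\R^{n+1}$. By Step 1, it follows that $v\ge2a>0$. If $j=1$, the equation is quasilinear, and this bound suffices \cite[Chapter 13]{GT}. The lemma is then proved, so assume $j\ge2$.

\Head{Step 3. (Curvature).}
By \eqref{f}, $h+(c+\delta H^+)I\in\Sigma_j\subset\Sigma_2$. On $\Sigma_2$ the norm is at most the trace, so $|h|\le c(1+H^+)$.

Let $\zeta(x)$ be smooth with $0\le\zeta\le1$. Consider a maximum point of $\zeta^2H/(v-a)$ at which $\zeta>0$ and $H\ge1$. We have $|\Delta b|\le cH$, $|\mathcal L\zeta|\le c$ and $f^{kl}h_{kl}\ge b-\delta$. Write $|\xi|_f^2=f^{kl}\xi_k\xi_l$. At the maximum point,
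$$
{\nabla H\over H}={\nabla v\over v-a}-{2\nabla\zeta\over\zeta}.
$$
Since $|\nabla v|_f^2\le Q$, this gives
$$
{|\nabla v|_f^2\over(v-a)^2}-{|\nabla H|_f^2\over H^2}\ \ge\ -{c\sqrt Q\over\zeta}-{c\over\zeta^2}.
$$
Applying $\mathcal L$ to $\log H-\log(v-a)+2\log\zeta$ and using \eqref{ident}, we obtain
$$
0\ \ge\ (b-\delta){|h|^2\over H}+{a\over v-a}\,Q-{c\sqrt Q\over\zeta}-{c\over\zeta^2},
$$
and therefore
\begin{equation}\label{key}
(b-\delta){|h|^2\over H}+{a\over2}\,Q\ \le\ {c\over\zeta^2}.
\end{equation}

First take $\zeta\equiv1$. The first term in \eqref{key} is at least $-c|h|$, and $Q\ge\delta|h|^2$. So $|h|$ is bounded on $\T$ by a constant depending on $\delta$. Equation \eqref{path} is uniformly elliptic and concave in $D^2\psi$, so the Evans--Krylov theorem \cite[Theorem 17.14]{GT} and Schauder theory give all higher estimates. Hence there is a smooth solution at $s=1$.

For this solution take $\zeta=1$ on $Z$, with support in $\{b_1\ge1\}$. There $b-\delta\ge{1\over2}$, and $|h|^2/H\ge H/n$. So \eqref{key} bounds $H$, and hence $|h|$, on $Z$ {\sl independently of $\delta$}. The last inequality in \eqref{f} now proves the lemma when $\delta$ is small.
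\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, {\sl A new capacity for plurisubharmonic functions}, Acta Math. {\bf 149} (1982), 1--40.

\bibitem{Bers} L. Bers, {\sl Isolated singularities of minimal surfaces}, Ann. of Math. {\bf 53} (1951), 364--386.

\bibitem{CLN} L. Caffarelli, Y. Y. Li and L. Nirenberg, {\sl Some remarks on singular solutions of nonlinear elliptic equations, III}, Comm. Pure Appl. Math. {\bf 66} (2013), 109--143.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, {\sl Nonlinear second-order elliptic equations V. The Dirichlet problem for Weingarten hypersurfaces}, Comm. Pure Appl. Math. {\bf 41} (1988), 47--70.

\bibitem{Chu} B. Chu, {\sl On singular sets of fully nonlinear uniformly elliptic equations}, ArXiv:2608.18217.

\bibitem{DWZ} Q. Dai, X.-J. Wang and B. Zhou, {\sl A potential theory for the $k$-curvature equation}, Adv. Math. {\bf 288} (2016), 791--824.

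\bibitem{DS} E. De Giorgi and G. Stampacchia, {\sl Sulle singolarit\`a eliminabili delle ipersuperficie minimali}, Atti Accad. Naz. Lincei Rend. {\bf 38} (1965), 352--357.

\bibitem{Fed} H. Federer, Geometric Measure Theory, Springer, 1969.

\bibitem{Gar} L. G\aa rding, {\sl An inequality for hyperbolic polynomials}, J. Math. Mech. {\bf 8} (1959), 957--965.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{Gro} M. Gromov, {\sl Plateau--Stein manifolds}, Cent. Eur. J. Math. {\bf 12} (2014), 923--951.

\bibitem{GL} M. Gromov and H. B. Lawson, Jr., {\sl The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. {\bf 111} (1980), 423--434.

\bibitem{HLD} F. R. Harvey and H. B. Lawson, Jr., {\sl Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. {\bf 62} (2009), 396--443.

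\bibitem{HLG} \bysame, {\sl G\aa rding's theory of hyperbolic polynomials}, Comm. Pure Appl. Math. {\bf 66} (2013), 1102--1128.

\bibitem{HL} \bysame, {\sl Removable singularities for nonlinear subequations}, Indiana Univ. Math. J. {\bf 63} (2014), 1525--1552. ArXiv:1303.0437.

\bibitem{Jen} R. Jensen, {\sl The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations}, Arch. Rational Mech. Anal. {\bf 101} (1988), 1--27.

\bibitem{Kor} N. Korevaar, {\sl A priori interior gradient bounds for solutions to elliptic Weingarten equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 4} (1987), 405--421.

\bibitem{Lab} D. Labutin, {\sl Potential estimates for a class of fully nonlinear elliptic equations}, Duke Math. J. {\bf 111} (2002), 1--49.

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, {\sl Interior curvature bounds for a class of curvature equations}, Duke Math. J. {\bf 123} (2004), 235--264.

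\bibitem{Shf} B. Shiffman, {\sl Extension of positive line bundles and meromorphic maps}, Invent. Math. {\bf 15} (1972), 332--347.

\bibitem{Sim} L. Simon, {\sl On a theorem of de Giorgi and Stampacchia}, Math. Z. {\bf 155} (1977), 199--204.

\bibitem{Tak} K. Takimoto, {\sl Isolated singularities for some types of curvature equations}, J. Differential Equations {\bf 197} (2004), 275--292.

\bibitem{Tru} N. S. Trudinger, {\sl A priori bounds and necessary conditions for solvability of prescribed curvature equations}, Manuscripta Math. {\bf 67} (1990), 99--112.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, {\sl Hessian measures II}, Ann. of Math. {\bf 150} (1999), 579--604.

\end{thebibliography}

\medskip\noindent
{\bf Correction to Remark 8.2.} That remark should read only as follows: {\sl we do not claim conclusion {\rm (2)} of Theorem \ref{harm} for non-compact $E$.} The examples sketched there do not show that compactness is necessary and should be disregarded. The remark is not used anywhere in the paper.

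\end{document}
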